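\documentclass{amsart}
\usepackage{amssymb,enumerate,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{question}[thmA]{Question}
\newtheorem{conjecture}[thmA]{Conjecture}
\newtheorem{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\heat}{(\partial_t-\mathcal{L})}

\begin{document}

\title[Round points of the $\sigma_k$-curvature flow]
{Round Points of the $\sigma_k$-Curvature Flow in Spheres and Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed strictly convex hypersurface of the sphere contracts to a round point under the flow by $\sigma_k$, $2\leq k\leq n$, and under the flow by $H^\alpha$, $1<\alpha\leq 1+2/n$. This answers a question of Li, Wang and Wu. We also extend Huisken's contraction theorem in Riemannian manifolds from the mean curvature to every $\sigma_k$, including the Gauss curvature. In hyperbolic space we obtain round points under a sharp nonlinear pinching condition, which is weaker than positive sectional curvature.
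\end{abstract}

\maketitle

\section{Introduction}

Let $X_0:M^n\to (N^{n+1},\bar g)$, $n\geq2$, be a closed connected immersed hypersurface with unit normal $\nu$ and principal curvatures $\lambda_1\leq\dots\leq\lambda_n$. It is strictly convex if $\lambda_1>0$. Let $\sigma_k$ be the $k$-th elementary symmetric function of the $\lambda_i$, and let $H=\sigma_1$. We study the flow
\begin{equation}\label{flow}
 \partial_tX=-F\nu,\qquad X(\cdot,0)=X_0,
\end{equation}
where $F=\sigma_k^\alpha$ has degree $\beta=k\alpha$. Let $[0,T)$ be the maximal interval on which a smooth strictly convex solution $M_t$ exists, and put
\[ \Theta(\tau)=\big((\beta+1)F(1,\dots,1)\,\tau\big)^{1/(\beta+1)} . \]
We say that $M_t$ \emph{converges to a round point} if $T<\infty$, $M_t$ shrinks to a point $o$, and $\Theta(T-t)^{-1}\exp_o^{-1}(M_t)$ tends smoothly to the unit sphere of $T_oN$ as $t\to T$.

After his work in Euclidean space \cite{H84}, Huisken \cite{H86} proved the following.

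\begin{thmA}
Let $N$ be complete, with positive injectivity radius and with $\overline{Rm}$ and $\bar\nabla\overline{Rm}$ bounded. If the principal curvatures of $M_0$ are large enough in terms of these bounds, then the flow with $F=H$ converges to a round point.
\end{thmA}

Other speeds of degree one were treated by Andrews \cite{A94a,A94b}, by Gerhardt \cite{Ge} in the sphere, and by Luo-Wei-Zhou \cite{LWZ} in hyperbolic space. For degree $\beta>1$ the usual pinching estimates require the ratio $\lambda_n/\lambda_1$ to be controlled initially; see \cite{Schulze,AM}, and \cite{LL} for space forms. Without such an assumption one has the following Euclidean result.

\begin{thmA}\label{thmB}
For $2\leq k\leq n$, every closed strictly convex hypersurface of $\mathbb{R}^{n+1}$ converges to a round point under the flow with $F=\sigma_k$.
\end{thmA}

The case $k=n$ is Firey's conjecture, proved by Andrews \cite{A99} for $n=2$, and by Guan-Ni \cite{GN} and Brendle-Choi-Daskalopoulos \cite{BCD} in general. Chen-Huang \cite{CH} extended it to space forms. The case $2\leq k\leq n-1$ is a recent theorem of Luo-Wei-Zhang-Zhou \cite{LWZZ}. Motivated by the classification of self-similar solutions due to Gao-Li-Ma \cite{GLM}, Li, Wang and Wu \cite[Question 2]{LWW} raised the corresponding problem in the sphere.

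\begin{question}\label{quest}
Given $1\leq k\leq n$, is there an exponent $\alpha>1/k$ such that all closed strictly convex hypersurfaces of $\mathbb{S}^{n+1}$ become round under the flow by $\sigma_k^\alpha$?
\end{question}

They answered it for axially symmetric hypersurfaces. The answer is also known for $n=2$ \cite{HLWZ} and for $k=n$ \cite{CH}. Our first result settles the question.

\begin{theorem}\label{sphere}
Let $M_0$ be a closed strictly convex hypersurface of $\mathbb{S}^{n+1}$. Suppose that
\begin{enumerate}[\upshape(i)]
\item $F=\sigma_k$ with $2\leq k\leq n$, or
\item $F=H^\alpha$ with $1<\alpha\leq1+\frac2n$.
\end{enumerate}
Then $M_t$ converges to a round point.
\end{theorem}

The proof of roundness in case (i) uses no symmetry of the ambient space, and it gives the analogue of Theorem A for every $\sigma_k$.

\begin{theorem}\label{riem}
There is a constant $\Lambda_n$, depending only on $n$, with the following property. Let $N^{n+1}$ be complete, and suppose that for some $\kappa>0$
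\[ |\overline{Rm}|\leq\kappa^2,\qquad|\bar\nabla\overline{Rm}|\leq\kappa^3,\qquad \operatorname{inj}N\geq\kappa^{-1}. \]
If $M_0$ satisfies $\lambda_1\geq\Lambda_n\kappa$, then for each $2\leq k\leq n$ the flow with $F=\sigma_k$ converges to a round point.
\end{theorem}

\begin{remark}
No bound on $\lambda_n/\lambda_1$ is assumed. In $\mathbb{R}^{n+1}$ one may take $\kappa$ arbitrarily small, so Theorem \ref{riem} contains Theorem \ref{thmB}. For $k=n$ our proof uses results of \cite{GN,BCD}.
\end{remark}

Our pointwise pinching estimates use an idea of Lei and Xu \cite{LX}, who improved Huisken's pinching theorem for the mean curvature flow in spheres. They replaced the linear bound for $|h|^2$ in terms of $H^2$ by a nonlinear one. Their function solves the differential equation which makes the reaction terms vanish, as they must on the product solutions $\mathbb{S}^{n-1}\times\mathbb{S}^1$. They then modify it, so that the gradient terms have a sign and so that there is room to spare.

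In hyperbolic space the product solutions are the tubes about geodesics, with principal curvatures $(x,x^{-1},\dots,x^{-1})$. They lead to the function
\[ \gamma(x)=\binom{n-1}{k}x^{-k}+\binom{n-1}{k-1}x^{2-k}. \]

\begin{theorem}\label{hyp}
Let $2\leq k\leq n-1$, and let $M_0$ be a closed strictly convex hypersurface of $\mathbb{H}^{n+1}$ with $\sigma_k>\gamma(\lambda_1)$. Then the flow with $F=\sigma_k$ converges to a round point.
\end{theorem}

Positive sectional curvature means $\lambda_i\lambda_j>1$ for $i\neq j$, which implies $\sigma_k>\gamma(\lambda_1)$ for the appropriate normal. Hence we have the following.

\begin{corollary}
For $2\leq k\leq n-1$, every closed hypersurface of $\mathbb{H}^{n+1}$ with positive sectional curvature converges to a round point under the flow by $\sigma_k$.
\end{corollary}

\begin{remark}
For $k=1$ the inequality $\sigma_k>\gamma(\lambda_1)$ says that the Ricci curvature is positive, which is the hypothesis of Andrews-Chen \cite{AC} for the mean curvature flow. For $k\geq2$ it implies positive Ricci curvature, by Maclaurin's inequalities. By Myers' theorem and lifting, Theorem \ref{hyp} therefore holds in every complete hyperbolic manifold. There it is sharp: a tube about a closed geodesic has $\sigma_k=\gamma(\lambda_1)$ and collapses to the geodesic.
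\end{remark}

We use the idea of Lei and Xu pointwise in Lemmas \ref{pinchH} and \ref{pinchhyp}. In Section 4 a similar cancellation of reaction terms selects the scale invariant integral of $(\sigma_k^n/\sigma_n)^{1/(k-1)}$, which is monotone in flat space. An entropy is also the basis of \cite{LWZZ}, and we claim no priority in the flat case. In a curved space the logarithmic derivative of this integral contains an error of size $\max F$, which is not known in advance to be integrable in time. The main new step is Lemma \ref{sub}, where a modified integrand absorbs this error.

\section{Preservation of curvature pinching}

We compute in an orthonormal frame which diagonalizes $h$ at the given point, and we put $b_i=1/\lambda_i$. The derivatives of $F$ with respect to $h$ are $\dot F^{ij}=\dot F^i\delta_{ij}$ and $\ddot F$. Set
\[ \cL=\dot F^{ij}\nabla_i\nabla_j,\qquad Q=\sum_i\dot F^i\lambda_i^2,\qquad \cT=\sum_i\dot F^i . \]
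The numbers $\dot F^i\lambda_i$ are nondecreasing in $i$ and have sum $\beta F$. Thus
\begin{equation}\label{basic}
 \cT\leq\beta Fb_1,\qquad Q\geq\beta F\lambda_1,\qquad Q\geq\tfrac1nF\lambda_n .
\end{equation}
The tensor $\cC_{ijl}=\nabla_ih_{jl}-\nabla_jh_{il}$ equals $\bar R(e_i,e_j,e_l,\nu)$ up to sign. It vanishes in a space form, and in general
\begin{equation}\label{cod}
 |\cC_{ijl}|\leq\kappa^2,\qquad |\nabla_p\cC|\leq C_n(\kappa^3+\kappa^2\lambda_p).
\end{equation}

\begin{lemma}\label{evo}
Along \eqref{flow} we have $\partial_t\,d\mu=-FH\,d\mu$, $\partial_t\nu=\nabla F$, and
\begin{enumerate}[\upshape(i)]
\item $\heat F=F(Q+E_0)$,
\item $\heat h^l_l=\ddot F(\nabla_lh,\nabla_lh)+Q\lambda_l-(\beta-1)F\lambda_l^2+E_l$ for each $l$.
\end{enumerate}
Here $|E_0|\leq\kappa^2\cT$ and $|E_l|\leq C_n(\kappa^2F+\kappa^2\lambda_l\cT+\kappa^3\cT)$. In constant curvature $K$ we have $E_0=K\cT$ and $E_l=K((\beta+1)F-\lambda_l\cT)$.
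\end{lemma}

\begin{proof}
The first two formulas and $\partial_th^i_j=\nabla^i\nabla_jF+Fh^i_ph^p_j+F\bar R_{i\nu j\nu}$ are the usual variation formulas \cite{A94b}. They give (i). The Ricci identity and the Gauss equation yield
\[ \nabla_l\nabla_lh_{ii}-\nabla_i\nabla_ih_{ll}
=(\lambda_i\lambda_l+\bar R_{ilil})(\lambda_i-\lambda_l)+\nabla_l\cC_{lii}+\nabla_i\cC_{lil}. \]
We multiply by $\dot F^i$, sum over $i$ and use \eqref{cod} to get (ii).
\end{proof}

For $F=\sigma_k$ the following notation is convenient. Choose a $k$-element subset $I$ of $\{1,\dots,n\}$ with probability $\sigma_k^{-1}\prod_{i\in I}\lambda_i$, and let $\EE$ be the expectation. Let $\pi_i$ and $\pi_{ij}$ be the probabilities of $i\in I$ and of $\{i,j\}\subset I$. For a symmetric matrix $A$ put $x_i=b_iA_{ii}$ and $x_I=\sum_{i\in I}x_i$. Differentiating the principal minors of $h$, we get $\dot F^i=F\pi_ib_i$, $\dot F(A)=F\,\EE[x_I]$, and
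\begin{equation}\label{hess}
 \frac{\ddot F(A,A)}F=\EE\Big[x_I^2-\sum_{i\in I}x_i^2\Big]-\sum_{i\neq j}\pi_{ij}b_ib_jA_{ij}^2 .
\end{equation}

To apply the maximum principle to $\lambda_1$ at a given point, extend $e_1$ by parallel transport along radial geodesics, keep its direction fixed in time, and normalize it to a unit field $e$. The smooth function $\tilde\lambda=1/h^{-1}(e,e)$ satisfies $\tilde\lambda\geq\lambda_1$, with equality at the point.

\begin{lemma}\label{barrier}
At this point $\nabla_i\tilde\lambda=\nabla_ih_{11}$ and
\[ \heat\tilde\lambda=\cG+Q\lambda_1-(\beta-1)F\lambda_1^2+E_1, \]
where $\cG=\ddot F(\nabla_1h,\nabla_1h)+2\sum_i\sum_{j\geq2}\dot F^ib_j(\nabla_ih_{1j})^2$. If $F=\sigma_k$, then
\[ \cG\geq F\big[(\nabla_1\log F)^2-\pi_1(\nabla_1\log\tilde\lambda)^2-2n^2\kappa^4b_1^2\big], \]
and the last term can be omitted in a space form.
\end{lemma}

\begin{proof}
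The identities follow by differentiating $h^{-1}$ twice. For the inequality, apply \eqref{hess} to $A=\nabla_1h$. For $j\geq2$ the terms in $(\nabla_1h_{1j})^2$ have total coefficient $2F(\pi_1-\pi_{1j})b_1b_j\geq0$. For $i,j\geq2$ we use $2(\nabla_ih_{1j})^2\geq(\nabla_1h_{ij})^2-2\cC_{i1j}^2$ and $\pi_i\geq\pi_{ij}$. What remains is
\[ \cG/F\geq\EE[x_I^2]-\pi_1x_1^2-2\sum_{i,j\geq2}\pi_ib_ib_j\cC_{i1j}^2 , \]
and $\EE[x_I^2]\geq(\EE[x_I])^2=(\nabla_1\log F)^2$.
\end{proof}

For $F=H^\alpha$, the Euclidean reaction terms of $\lambda_1-\phi(H)$, estimated by $|h|^2\geq H^2/n$, cancel if $H\phi'=\alpha\phi-n(\alpha-1)\phi^2/H$. This equation has the solutions
\[ \phi(H)=\frac Hn\cdot\frac{\varepsilon H^{\alpha-1}}{1+\varepsilon H^{\alpha-1}},\qquad\varepsilon>0 . \]
The inequality $\lambda_1>\phi(H)$ is an upper bound for $F(b_1-n/H)$. Related quantities were used for surfaces in \cite{A99} and in the appendix of \cite{Schulze}.

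\begin{lemma}\label{pinchH}
In the setting of Theorem \ref{sphere} (ii), the condition $\lambda_1>\phi(H)$ is preserved.
\end{lemma}

\begin{proof}
Put $\theta=\alpha-1\leq\frac2n$, $u=n\phi/H\in(0,1)$ and $v=\theta(1-u)$. Then
\[ n\phi'=u(1+v),\qquad nH\phi''=uv(1+v-\theta u)\geq0 . \]
Hence $\phi'\leq1$ and
\begin{equation}\label{phi}
 \theta\phi'-H\phi''=\tfrac\theta nu^2(1+2v)\leq2\phi'^2 .
\end{equation}
At a first zero of $\lambda_1-\phi(H)$ we have $\heat(\tilde\lambda-\phi(H))\leq0$ and $\nabla_1h_{1j}=\nabla_jh_{11}=\phi'\nabla_jH$. Lemma \ref{evo} (i) gives
\[ \heat H=\alpha\theta H^{\alpha-2}|\nabla H|^2+H^\alpha(|h|^2+n). \]
As $b_j\geq1/H$, the gradient terms of $\heat(\tilde\lambda-\phi(H))$ are at least
\[ \alpha H^{\alpha-2}\Big[\theta(\nabla_1H)^2+2\phi'^2\sum_{j\geq2}(\nabla_jH)^2-(\theta\phi'-H\phi'')|\nabla H|^2\Big]. \]
This is nonnegative by \eqref{phi} and $\theta\phi'-H\phi''\leq\theta$. The remaining terms are
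\[ H^{\theta}\Big[\theta u\phi\Big(|h|^2-\frac{H^2}n\Big)+H(1-u)(\alpha+1-\theta u)\Big]>0, \]
which is a contradiction.
\end{proof}

Now let $2\leq k\leq n-1$, and let $\psi$ be the inverse of the decreasing function $\gamma$. The inequality $\sigma_k>\gamma(\lambda_1)$ forces $\sigma_k>\gamma(1)=\binom nk$, and it is equivalent to $\lambda_1>\psi(\sigma_k)$. Since $\gamma$ is an increasing convex function of $-\log x$, the function $\log\psi$ is convex. That is, $\psi\psi''\geq\psi'^2$.

\begin{lemma}\label{pinchhyp}
In the setting of Theorem \ref{hyp} there is $B=B(n,k)$ such that, for $0<\varepsilon\leq1$, the condition $\lambda_1>\psi(F)+\varepsilon e^{-Bt}$ is preserved.
\end{lemma}

\begin{proof}
Consider a first point of equality. There $\nabla\tilde\lambda=\psi'\nabla F$ and $\psi\leq\lambda_1\leq2$. By Lemma \ref{barrier}, the gradient terms of $\heat(\tilde\lambda-\psi(F))$ satisfy
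\[ \cG+\psi''\sum_i\dot F^i(\nabla_iF)^2\geq F\pi_1b_1(\psi''-b_1\psi'^2)(\nabla_1F)^2\geq0 . \]
Put $a=-F\psi'(F)>0$. The remaining terms are
\[ W=(\lambda_1+a)Q+(\lambda_1-a)\cT-F\big((k-1)\lambda_1^2+k+1\big), \]
where $Q=HF-(k+1)\sigma_{k+1}$ and $\cT=(n-k+1)\sigma_{k-1}$.

Define $\xi=\xi(F,\lambda_1)>0$ by $\sigma_k(\lambda_1,\xi,\dots,\xi)=F$, and let $W_0(F,\lambda_1)$ be the value of $W$ at $(\lambda_1,\xi,\dots,\xi)$. We claim that $W\geq W_0$. Let $m_1\geq\dots\geq m_{n-1}$ be the Maclaurin means of $\lambda_2,\dots,\lambda_n$. Then $m_k\leq\xi\leq m_{k-1}$. So replacing $\lambda_2,\dots,\lambda_n$ by $\xi$ does not increase $H$ or $\sigma_{k-1}$, and does not decrease $\sigma_{k+1}$. If $k\geq3$, then $-x\gamma'\geq\gamma$, so $a\leq\psi\leq\lambda_1$ and the claim follows. If $k=2$, then $\sigma_{k-1}=H$, and the total coefficient of $H$ in $W$ is positive because $F>n-1$. The claim follows again.

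The tubes solve \eqref{flow} with $\lambda_1\equiv\psi(F)$ and $\nabla h=0$, so $W_0(F,\psi(F))=0$. As $F\to\infty$ we have $a\to0$ and, uniformly for $\lambda_1\in[0,2]$, $F/\xi^k\to\binom{n-1}k$ and $\partial\xi/\partial\lambda_1=O(1)$. Since $Q$ and $\cT$ are polynomials of degree at most $k+1$ in $(\lambda_1,\xi)$, we get $\partial W_0/\partial\lambda_1=Q+O(F)$. This is positive for large $F$ by \eqref{basic}. By compactness there is $B>1$ with $\partial W_0/\partial\lambda_1\geq1-B$ for all $F\geq\binom nk$ and $\lambda_1\in[0,2]$. At our point this gives
\[ \heat\big(\tilde\lambda-\psi(F)-\varepsilon e^{-Bt}\big)\geq(1-B)\varepsilon e^{-Bt}+B\varepsilon e^{-Bt}>0, \]
which is a contradiction.
\end{proof}

\begin{theorem}\label{convex}
In the settings of Theorems \ref{sphere}, \ref{riem} and \ref{hyp}, $T$ is finite, and $\lambda_1\geq\delta$ on $M\times[0,T)$ for some $\delta>0$. In Theorem \ref{riem} one can take $\delta=\Lambda_n\kappa$.
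\end{theorem}

\begin{proof}
Let $F=\sigma_k$. At a spatial minimum of $\lambda_1$, Lemma \ref{barrier} and \eqref{basic} give $\partial_t\tilde\lambda\geq F(\lambda_1^2+1)$ in the sphere, and in general
\[ \partial_t\tilde\lambda\geq F\big[\lambda_1^2-C_n(\kappa^2+\kappa^3b_1+\kappa^4b_1^2)\big]. \]
If $\Lambda_n$ is large, it follows that $\frac d{dt}\min\lambda_1\geq\frac12(\min\lambda_1)^{k+2}$ in Theorems \ref{sphere} (i) and \ref{riem}.

In Theorem \ref{sphere} (ii), we have $\frac d{dt}\min H\geq\frac1n(\min H)^{\alpha+2}$, and Lemma \ref{pinchH} applies for small $\varepsilon$. In Theorem \ref{hyp}, comparison with an enclosing geodesic sphere gives $T<\infty$, and Lemma \ref{pinchhyp} applies for small $\varepsilon$.
\end{proof}

\section{Estimates for the speed}

From now on $c$ and $C$ denote positive constants that may depend on the solution but not on the point or the time, and $f\simeq g$ means $cf\leq g\leq Cf$. By Theorem \ref{convex},
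\begin{equation}\label{errors}
 \cT+|E_0|+\sum_lb_l|E_l|\leq CF .
\end{equation}

In a coordinate chart we mark Euclidean quantities with a hat. Write $\bar g(\cdot,\nu)=\chi\langle\cdot,\hat\nu\rangle$ with $\chi>0$, and let $\Gamma$ denote the Christoffel symbols of $\bar g$. For tangent vectors $Y$,
\begin{equation}\label{chart}
 h(Y,Y)=\chi\hat h(Y,Y)-\bar g(\Gamma(Y,Y),\nu).
\end{equation}
We choose a chart with convex image containing $M_0$, in which the last term has absolute value at most $\frac\delta2|Y|^2$. In $\mathbb{H}^{n+1}$ we use the Klein model. In $\mathbb{S}^{n+1}$, $M_0$ lies in an open hemisphere \cite{dCW}, and we use central projection. In both cases the last term vanishes. In Theorem \ref{riem}, the Gauss equation and Myers' theorem give $\operatorname{diam}M_0\leq\pi\kappa^{-1}(\Lambda_n^2-1)^{-1/2}$. Normal coordinates centered on $M_0$ satisfy $|\Gamma|\leq C_n\kappa^2|x|$ for small $\kappa|x|$, so they have the required property if $\Lambda_n$ is large.

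In such a chart $\hat\lambda_i\simeq\lambda_i$ and $\chi\simeq1$. By Hadamard's theorem, the $M_t$ bound a decreasing family of Euclidean convex bodies $\Omega_t$. Let $\rho(t)$, $R(t)$ and $S(z,t)$, $z\in\mathbb{S}^n$, be the Euclidean inradius, circumradius and support function of $\Omega_t$. Then $\partial_tS=-F/\chi$. By Blaschke's rolling theorem, $\Omega_t$ is an intersection of balls of a fixed radius. Considering the midpoint of a diameter, we find
\begin{equation}\label{spindle}
 \rho\geq cR^2 .
\end{equation}

Define $\Box=\partial_t-\cL-2\dot F^{ij}\nabla_i\log F\,\nabla_j$. By Lemma \ref{evo} (i), every function $u$ satisfies
\begin{equation}\label{box}
 \heat(Fu)=F\,\Box u+(Q+E_0)Fu .
\end{equation}
For $p\in\Omega_0$, let $Z$ be the vector field $x-p$, and let $s_p=\bar g(Z,\nu)=\chi\langle x-p,\hat\nu\rangle$. We compute $\partial_ts_p=-F\bar g(\bar\nabla_\nu Z,\nu)+\bar g(Z,\nabla F)$ and
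\[ \nabla_i\nabla_is_p=\bar g(\bar\nabla^2_{ii}Z,\nu)-\lambda_i\bar g(\bar\nabla_\nu Z,\nu)+2\lambda_i\bar g(\bar\nabla_iZ,e_i)+\sum_j\nabla_ih_{ij}Z^j-\lambda_i^2s_p . \]
With \eqref{cod}, \eqref{errors} and \eqref{box} we obtain
\begin{equation}\label{support}
 \Box\frac{s_p}F=-(\beta+1)+O\big(|\bar\nabla Z-\mathrm{id}|+|\bar\nabla^2Z|+|Z|\big).
\end{equation}
In particular $|\Box(s_p/F)|\leq C$, uniformly in $p$. In the next lemma, (i) follows Tso \cite{Tso}, and (ii) follows Smoczyk \cite{Sm} and Andrews-McCoy \cite{AM}.

\begin{lemma}\label{speed}
For $0\leq t_0<t<T$ we have
\begin{enumerate}[\upshape(i)]
\item $F\leq CR(t)\rho(t)^{-\beta-1}$ on $M_t$,
\item $F\geq c\,\dfrac{S(z,t_0)-S(z,t)}{t-t_0}$ at the point of $M_t$ with $\hat\nu=z$,
\item $F/\lambda_1\leq C+C\int_0^t\max F^2\,dt'$ on $M_t$, if $F=\sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be the center of a largest ball in $\Omega_t$. On $[0,t]$ we have $s_p\geq2r$, where $r=c\rho(t)$. The function $u=(s_p-r)/F\geq r/F$ satisfies
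\[ \Box u\geq rQ/F-C\geq cr(r/u)^{1/\beta}-C \]
by \eqref{basic}. Initially $u\geq cr\geq c'r^{\beta+1}$. The maximum principle gives $u\geq c''r^{\beta+1}$ on $[0,t]$, and $s_p\leq CR(t)$ at time $t$.

(ii) Choose $p\in\Omega_{t_0}$ with $\langle p,z\rangle=S(z,t_0)$. Since $s_p\geq0$ at time $t_0$, the maximum principle gives $s_p/F\geq-C(t-t_0)$.

(iii) At a spatial minimum of $\lambda_1/F$ we have $\nabla\log\tilde\lambda=\nabla\log F$. Lemma \ref{barrier} gives $\cG\geq-CF$, and hence $\partial_t(\tilde\lambda/F)\geq-C\lambda_1^2$. Therefore $\frac d{dt}\max(F/\lambda_1)\leq C\max F^2$.
\end{proof}

We use the following known interior estimate.

\begin{lemma}\label{reg}
Suppose that a solution of \eqref{flow} is a graph with bounded gradient over a parabolic cylinder in a chart, and that its principal curvatures lie in a compact subset of $(0,\infty)$. Then all derivatives of the graph are bounded on smaller cylinders, in terms of these data and bounds for $\bar g$, its inverse and its derivatives.
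\end{lemma}

Indeed, $F$ is H\"older continuous by Lemma \ref{evo} (i) and the Krylov-Safonov theorem. Since $F^{1/\beta}$ is concave in the Hessian of the graph, Caffarelli's elliptic $C^{2,a}$ estimate applies on each time slice. Interpolation makes the Hessian H\"older continuous in time, and Schauder theory gives the rest. See \cite{CS} for this argument.

\begin{theorem}\label{point}
$M_t$ shrinks to a point $o$, and $c\rho^{\beta+1}\leq T-t\leq CR^{\beta+1}$.
\end{theorem}

\begin{proof}
If $\rho$ had a positive lower bound, then $F\leq C$ by Lemma \ref{speed} (i), and so $\delta\leq\lambda_i\leq C$. By Lemma \ref{reg} the solution would extend past $T$. Hence $\rho\to0$, and $R\to0$ by \eqref{spindle}. The Euclidean normal speed is comparable to $F(\hat\lambda)$, so comparison with inscribed and circumscribed Euclidean spheres gives the two inequalities.
\end{proof}

We now restart the flow at a time close to $T$, and we use normal coordinates centered at $o$. All the above estimates hold in this chart. The origin is an interior point of every $\Omega_t$, and \eqref{chart} gives
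\begin{equation}\label{close}
 \hat\lambda_i=(1+O(R))\lambda_i,\qquad\chi=1+O(R).
\end{equation}
Put $s=s_o$ and $\zeta=s/F$. By \eqref{support}, we may assume that
\begin{equation}\label{zeta}
 0<s\leq CR,\qquad\Box\zeta\leq-1 .
\end{equation}

\section{An integral pinching estimate}

In this section $F=\sigma_k$ with $2\leq k\leq n-1$, and $m=n-k$. We look for a pinching quantity of the form $(\varphi(F)/\sigma_n)^a\,d\mu$. By Lemma \ref{evo}, its Euclidean reaction term has the factor
\[ a\Big(\frac{F\varphi'}{\varphi}-n\Big)Q+\big(a(k-1)-1\big)FH . \]
This vanishes identically for $\varphi(F)=F^n$ and $a=1/(k-1)$. Accordingly we set
\[ \bar b=\Big(\frac{\sigma_k}{\sigma_n}\Big)^{1/m},\qquad w=F\bar b,\qquad q_*=\frac m{k-1},\qquad J_q(t)=\int_{M_t}Fw^q\,d\mu , \]
so that $Fw^{q_*}=(F^n/\sigma_n)^{1/(k-1)}$. Put $P=FH-Q=(k+1)\sigma_{k+1}$. We have $\bar b^m=\sigma_m(b)$ and $P/F=(k+1)\sigma_{m-1}(b)/\sigma_m(b)$. Theorem \ref{convex} and Maclaurin's inequality give
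\begin{equation}\label{mac}
 \bar b\leq C,\qquad P\geq cF/\bar b .
\end{equation}
With $\eta_l=\nabla_l\log F$, define
\[ \cD=\sum_lb_l\ddot F(\nabla_lh,\nabla_lh)+\sum_l\dot F^l\Big[\sum_{i,j}b_ib_j(\nabla_lh_{ij})^2-2\eta_l\nabla_l\log\sigma_n+(m+1)\eta_l^2\Big]. \]
Our aim is the following.

\begin{theorem}\label{integral}
We have $R\leq C\rho$ on $[0,T)$. There is a constant $C_1$ such that $\cD+C_1F\geq0$ and
\[ \int_0^T\!\!\int_{M_t}Fw^{q_*}(\cD+C_1F)\,d\mu\,dt<\infty . \]
\end{theorem}

We begin with the gradient terms.

\begin{lemma}\label{grad}
The function $y=\log w$ satisfies
\[ \Box y=\frac P{q_*}-\frac{\cD}m+O(F),\qquad\cD\geq-C_1F . \]
On a strictly convex piece of hypersurface in $\mathbb{R}^{n+1}$ we have $\cD\geq0$, with equality only where $\nabla h=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{evo} and \eqref{errors},
\begin{align*}
 \Box\log F&=Q-\sum_l\dot F^l\eta_l^2+O(F),\\
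 \Box\log\sigma_n&=nQ-(k-1)FH+\cD-(m+1)\sum_l\dot F^l\eta_l^2+O(F).
\end{align*}
Since $my=(m+1)\log F-\log\sigma_n$, the equation follows.

Put $x^l_i=b_i\nabla_lh_{ii}$. By \eqref{hess},
\begin{align}
 \frac{\cD}F={}&\sum_lb_l\Big\{\EE\Big[(x^l_I)^2-\sum_{i\in I}(x^l_i)^2\Big]
 +\pi_l\Big[\sum_i\big((x^l_i)^2-2\eta_lx^l_i\big)+(m+1)\eta_l^2\Big]\Big\}\nonumber\\
 &+\sum_l\sum_{i\neq j}(\pi_l-\pi_{ij})b_ib_jb_l(\nabla_lh_{ij})^2 .\label{Dsplit}
\end{align}
After renaming indices, the terms of the last line with $l\in\{i,j\}$ are
\[ 2\sum_lb_l\sum_{i\neq l}(\pi_i-\pi_{il})(b_i\nabla_ih_{il})^2
 \geq\frac32\sum_lb_l\,\EE\Big[1_{l\notin I}\sum_{i\in I}(x^l_i)^2\Big]-C|\cC|^2 . \]
For distinct $i,j,l$, let $\omega_{ijl}$ be the probability that $I$ contains exactly one or two of them. Then
\[ (\pi_l-\pi_{ij})+(\pi_i-\pi_{jl})+(\pi_j-\pi_{il})=\omega_{ijl}, \]
and each of the three summands has absolute value at most $\omega_{ijl}$. The corresponding components of $\nabla h$ differ by components of $\cC$. By Young's inequality, the six terms of \eqref{Dsplit} with index set $\{i,j,l\}$ therefore add up to at least $\omega_{ijl}b_ib_jb_l(\nabla_lh_{ij})^2-C|\cC|^2$.

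Finally we write $\pi_l=\EE[1_{l\in I}]$ and complete squares, using that $I$ omits exactly $m$ indices. The result is
\begin{align*}
 \frac{\cD}F\geq{}&\sum_lb_l\,\EE\Big[1_{l\notin I}\Big((x^l_I)^2+\frac12\sum_{i\in I}(x^l_i)^2\Big)\Big]\\
 &+\sum_lb_l\,\EE\Big[1_{l\in I}\Big((x^l_I-\eta_l)^2+\sum_{i\notin I}(x^l_i-\eta_l)^2\Big)\Big]\\
 &+\sum_{i<j<l}\omega_{ijl}b_ib_jb_l(\nabla_lh_{ij})^2-C|\cC|^2 .
\end{align*}
This proves both lower bounds. Suppose that $\cC=0$ and $\cD=0$. As $k<n$, for any two distinct indices some $I$ contains the first and not the second. The first line then gives $x^l_i=0$ for $i\neq l$. The second gives $\eta_l=0$ and $x^l_l=0$. Since $\omega_{ijl}>0$, we conclude that $\nabla h=0$.
\end{proof}

\begin{lemma}\label{ddt}
For every smooth function $u\geq0$ on $M\times[0,T)$,
\[ \frac d{dt}\int_{M_t}Fu\,d\mu\leq\int_{M_t}F\,(\Box u-Pu+CFu)\,d\mu , \]
where $C$ does not depend on $u$.
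\end{lemma}

\begin{proof}
By \eqref{box} and two integrations by parts, it suffices to show $|\nabla^j\nabla_i\dot F^i_j|\leq CF$. In terms of the generalized Kronecker symbol,
\begin{align*}
 \dot F^i_j&=\frac1{(k-1)!}\,\delta^{i\,i_2\dots i_k}_{j\,j_2\dots j_k}\,h_{i_2}^{j_2}\cdots h_{i_k}^{j_k},\\
 \nabla_i\dot F^i_j&=\frac1{2(k-2)!}\,\delta^{i\,i_2\dots i_k}_{j\,j_2\dots j_k}\,\cC_{ii_2j_2}\,h_{i_3}^{j_3}\cdots h_{i_k}^{j_k}.
\end{align*}
Now apply $\nabla^j$. When it falls on a factor $h$, antisymmetry in $j,j_3,\dots,j_k$ produces a second factor $\cC$. These terms occur only for $k\geq3$ and are bounded by $C\sigma_{k-3}$. When it falls on $\cC$, we get the bound $C(\sigma_{k-2}+\sigma_{k-1})$ from \eqref{cod}, because $j,j_3,\dots,j_k$ are distinct. Both bounds are at most $C\sigma_k$, since $\lambda_1\geq\delta$.
\end{proof}

For $u=w^{q_*}$ the terms in $P$ cancel, and nothing is left to absorb $CFu$. We therefore lower the exponent slightly, and multiply by a quadratic polynomial in $\zeta w$. Its linear term absorbs the error. Its quadratic term gives the gradient terms the right sign.

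\begin{lemma}\label{sub}
For each $0<q<q_*$, the function $J_q$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
Let $A>0$ be a constant to be chosen, and put $B=((q+1)A/q)^2$. Define
\[ u=\Phi(y,\zeta)=e^{qy}(1+Av+Bv^2),\qquad v=\zeta e^y=s\bar b . \]
By \eqref{zeta} and \eqref{mac}, $v>0$, and $v\to0$ uniformly as $t\to T$. We have
\[ \Phi_{yy}\geq q^2w^q,\qquad\Phi_{\zeta\zeta}=2Bw^{q+2},\qquad\Phi_{y\zeta}=\big((q+1)A+2(q+2)Bv\big)w^{q+1}. \]
Put $\varepsilon=\frac12(1-q/q_*)$. For $t$ close to $T$, depending on $A$ and $q$, the Hessian of $\Phi$ is positive definite along the flow, and
\[ 0<\Phi_y\leq(1-\varepsilon)q_*\Phi,\qquad\Phi_\zeta\geq\tfrac12Aw\,\Phi . \]
For these times $\Box u\leq\Phi_y\Box y+\Phi_\zeta\Box\zeta$. Lemma \ref{grad}, \eqref{zeta} and \eqref{mac} now give
\[ \Box u-Pu+CFu\leq\Big(-\varepsilon P-\frac A2w+C_2F\Big)u\leq\Big(-\frac{c\varepsilon}{\bar b}-\frac A2\bar b+C_2\Big)Fu, \]
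where $c$ and $C_2$ do not depend on $A$. The last bracket is at most $C_2-\sqrt{2c\varepsilon A}$, and we choose $A$ so that this is negative. By Lemma \ref{ddt}, $\int Fu\,d\mu$ is nonincreasing near $T$. Since $u\geq w^q$, the lemma follows.
\end{proof}

Next we show that $J_q$ controls the shape of $\Omega_t$.

\begin{lemma}\label{shape}
Let $0<q\leq q_*$ and $\theta=1-q/q_*$. Then $(R/\rho)^{q/m}\leq C_qJ_q\,\rho^{-m\theta}$.
\end{lemma}

\begin{proof}
By \eqref{close} we may compute with Euclidean quantities. Choose a unit vector $e$ orthogonal to a diameter of $\Omega_t$ and to a direction of least width. Let $\Omega'$ be the projection of $\Omega_t$ to $e^\perp$, with intrinsic volumes $V_j$. Let $a_1\geq\dots\geq a_n$ be the semiaxes of its John ellipsoid. Then
\[ a_1\simeq R,\qquad a_n\simeq\rho,\qquad V_j\simeq a_1\cdots a_j . \]
The projection formula \cite[Section 5.3]{Sch} states that $\int\sigma_j|\langle\nu,e\rangle|\,d\mu=c_{n,j}V_{n-j}$.

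Put $a=1+q/m+q$, so that $Fw^q=\sigma_k^a\sigma_n^{-q/m}$. By $|\langle\nu,e\rangle|\leq1$ and H\"older's inequality,
\[ \Big(\int\sigma_k|\langle\nu,e\rangle|\,d\mu\Big)^a\leq J_q\Big(\int\sigma_n\,d\mu\Big)^{q/m}\Big(\int|\langle\nu,e\rangle|\,d\mu\Big)^q . \]
Since $\int\sigma_n\,d\mu=|\mathbb{S}^n|$, this says $V_m^a\leq C_qJ_qV_n^q$. Finally, $a=qn/m+\theta$, $V_m\geq c\rho^m$, and
\[ \frac{V_m^n}{V_n^m}\simeq\prod_{i\leq m<j}\frac{a_i}{a_j}\geq\frac{a_1}{a_n}. \]
These relations give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Taking $q$ close to $q_*$ in Lemmas \ref{sub} and \ref{shape}, we get $R\leq C_\varepsilon\rho^{1-\varepsilon}$ for every small $\varepsilon>0$. By Lemma \ref{speed} (i) and Theorem \ref{point},
\[ \max F\leq C_\varepsilon\rho^{-k-\varepsilon}\leq C'_\varepsilon(T-t)^{-\frac{k+\varepsilon}{(k+1)(1-\varepsilon)}} . \]
Hence $\int_0^T\max F\,dt<\infty$. For $u=e^{q_*y}$ we have $\Box u\leq q_*u\,\Box y$. So Lemmas \ref{grad} and \ref{ddt} give
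\[ \frac d{dt}J_{q_*}+\frac1{k-1}\int_{M_t}Fw^{q_*}(\cD+C_1F)\,d\mu\leq C\max F\cdot J_{q_*}. \]
By Gronwall's inequality $J_{q_*}$ is bounded, and the second term is integrable in time. Lemma \ref{shape} with $q=q_*$ gives $R\leq C\rho$.
\end{proof}

\section{Convergence to a round point}

We first draw the consequences of the estimate
\begin{equation}\label{ecc}
 R\leq C\rho,
\end{equation}
for any of our speeds. For $F=\sigma_k$ with $k<n$, it is part of Theorem \ref{integral}. For $F=H^\alpha$, Lemma \ref{pinchH} gives $\lambda_n\leq C\lambda_1$, and a bound for $\hat\lambda_n/\hat\lambda_1$ implies a bound for $R/\rho$ by \cite[Section 5]{A94a}. For $F=\sigma_n$ it is proved in Section 6.

Put $\ell=(T-t)^{1/(\beta+1)}$. From \eqref{ecc}, Theorem \ref{point} and Lemma \ref{speed} we get
\begin{equation}\label{typeI}
 \rho\simeq R\simeq\ell,\qquad F\leq C\ell^{-\beta},\qquad F/\lambda_1\leq C\ell^{1-\beta}.
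\end{equation}
For $F=H^\alpha$ the last inequality follows from $H\leq C\lambda_1$.

Given a sequence $\ell_j\to0$, define
\[ S_j(z,t)=\ell_j^{-1}S(z,T+\ell_j^{\beta+1}t),\qquad t<0 . \]
These functions describe solutions of \eqref{flow} for the metrics $\bar g_{ab}(\ell_jx)$, which tend smoothly to the Euclidean metric. By \eqref{typeI} they are locally uniformly Lipschitz. So a subsequence converges locally uniformly on $\mathbb{S}^n\times(-\infty,0)$ to a family of support functions $S_\infty\geq0$, which we call a \emph{blow-up limit}. It is nonincreasing in $t$, and
\begin{equation}\label{size}
 \max_zS_\infty(z,t)\simeq\Theta(|t|).
\end{equation}
Put $S^*(z)=\lim_{t\to-\infty}S_\infty(z,t)\in[0,\infty]$, and define the open set
\[ U=\{(z,t):S_\infty(z,t)<S^*(z)\}. \]

\begin{lemma}\label{smooth}
On $U$ the convergence is locally smooth, and $S_\infty$ describes a strictly convex solution of the Euclidean flow.
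\end{lemma}

\begin{proof}
Fix a point of $U$. By Lemma \ref{speed} (ii), the rescaled speeds have a positive lower bound near it for large $j$. By \eqref{typeI}, $\lambda_1$ is bounded below there and $F$ is bounded above, so $\lambda_n$ is bounded above. The parametrizations $z\mapsto\nabla S_j+S_jz$ are therefore uniformly bi-Lipschitz near the point, and by interpolation they are equicontinuous in $t$. Hence the corresponding pieces of the flows contain graphs over a space-time cylinder independent of $j$, and Lemma \ref{reg} applies.
\end{proof}

\begin{lemma}\label{umb}
If \eqref{ecc} holds and every blow-up limit is totally umbilical on $U$, then $M_t$ converges to a round point.
\end{lemma}

\begin{proof}
By monotonicity in $t$, each point of $U$ lies in a set $V\times(t_1,0)\subset U$ with $V$ open and connected. There $S_\infty=r(t)+\langle a(t),z\rangle$, and $\partial_tS_\infty=-F(1,\dots,1)r^{-\beta}$. The functions $1,z_1,\dots,z_{n+1}$ are linearly independent on $V$, so $a$ is constant. Since $S_\infty\to0$ as $t\to0$, we get $a=0$ and $r(t)=\Theta(|t|)$. Thus $S_\infty=\Theta(|t|)$ on $U$.

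It follows that $S_\infty(\cdot,t)/\Theta(|t|)$ converges pointwise, as $t\to-\infty$, to the indicator function of $\{S^*=\infty\}$. These are uniformly bounded support functions, so the convergence is uniform and the limit is continuous. By \eqref{size} it is not zero. Hence $S^*\equiv\infty$ and $U=\mathbb{S}^n\times(-\infty,0)$. By Lemma \ref{smooth}, $S_j(\cdot,-1)\to\Theta(1)$ smoothly along the subsequence. As the sequence $\ell_j$ was arbitrary, $S(\cdot,t)/\Theta(T-t)\to1$ smoothly.
\end{proof}

\begin{theorem}\label{conv1}
If $F=\sigma_k$ with $k<n$, or if $F=H^\alpha$, then $M_t$ converges to a round point.
\end{theorem}

\begin{proof}
Let $F=\sigma_k$. The measure $Fw^{q_*}\cD\,d\mu\,dt$ is invariant under the rescaling, while $F^2w^{q_*}\,d\mu\,dt$ acquires a factor $\ell_j$. By Theorem \ref{integral} and Lemma \ref{smooth}, every blow-up limit has $\cD=0$ on $U$. By Lemma \ref{grad}, $\nabla h=0$ there. The commutation formula in the proof of Lemma \ref{evo} then gives $\lambda_i\lambda_l(\lambda_i-\lambda_l)=0$.

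Let $F=H^\alpha$. On compact subsets of $U$ the unscaled mean curvature tends to infinity, so $n\lambda_1/H\to1$ by Lemma \ref{pinchH}.

In both cases the limit is totally umbilical on $U$, and Lemma \ref{umb} applies.
\end{proof}

\section{Convergence of the Gauss curvature flow}

For $k=n$ the integral of Section 4 reduces to the total curvature and gives no information. We use instead the entropy of Guan and Ni \cite{GN}, and show that it is almost monotone, as Chen and Huang \cite{CH} did in space forms. Let $dz$ be the uniform probability measure on $\mathbb{S}^n$, and put $S_p=S-\langle p,z\rangle$. We need two known facts.
\begin{enumerate}[\upshape(a)]
\item For a convex body with nonempty interior, the maximum of $\int\log S_p\,dz$ over the points $p$ of the body is attained at a unique point, and this point is interior \cite[Section 2]{GN}.
\item A smooth closed strictly convex hypersurface of $\mathbb{R}^{n+1}$ whose Gauss curvature is a constant multiple of its support function is a round sphere \cite{BCD}.
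\end{enumerate}

\begin{theorem}\label{conv2}
If $F=\sigma_n$, then $M_t$ converges to a round point.
\end{theorem}

\begin{proof}
By \eqref{close}, $\partial_tS=-(1+O(R))\hat\sigma_n$. So the Euclidean volume $V$ of $\Omega_t$ satisfies $V'=-(1+O(R))|\mathbb{S}^n|$, and $V\simeq T-t$. By \eqref{spindle}, $R^{2n+2}\leq CV$. Hence $R/V$ is integrable on $[0,T)$.

For $p$ in the interior of $\Omega_t$, put
\[ \cE_p=\int\log S_p\,dz-\frac{\log V}{n+1},\qquad
 D_p=\int\frac{\hat\sigma_n}{S_p}\,dz-\Big(\int\frac{S_p}{\hat\sigma_n}\,dz\Big)^{-1}, \]
and let $\cE=\sup_p\cE_p$. We have $D_p\geq0$, with equality only if $\hat\sigma_n/S_p$ is constant. Since $(n+1)V=|\mathbb{S}^n|\int S_p\hat\sigma_n^{-1}dz$, we get $\cE_p'\leq-\frac12D_p+CR/V$ near $T$. Thus, for $t<t'$ near $T$ and $p$ in the interior of $\Omega_{t'}$,
\begin{equation}\label{ent}
 \cE_p(t')+\frac12\int_t^{t'}D_p\leq\cE_p(t)+\epsilon(t),\qquad\epsilon(t)=C\int_t^T\frac RV .
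\end{equation}
In particular $\cE(t')\leq\cE(t)+\epsilon(t)$.

Let $p$ be the center of the John ellipsoid of $\Omega_t$, and let $e$ be the direction of its longest axis. Then $S_p\geq cR|\langle z,e\rangle|$ and $V\leq CR^n\rho$. So $\cE\geq\frac1{n+1}\log(R/\rho)-C$. This proves \eqref{ecc}, and it shows that $\cE(t)$ has a finite limit $\cE_\infty$.

In \eqref{ent}, let $p$ be the maximizing point at time $t'$, and let $t'\to T$. Then $p\to o$, and we get $\cE_o(t)\geq\cE_\infty-\epsilon(t)$. Therefore $\cE-\cE_o\to0$. By \eqref{ent} with $p=o$, we also have $\int^TD_o\,dt<\infty$.

Consider a time slice of a blow-up limit, and an interior point $p$ of the limit body. By $\cE-\cE_o\to0$ and Fatou's lemma,
\[ \int\log(S_\infty-\langle p,z\rangle)\,dz\leq\limsup_{j\to\infty}\int\log S_j\,dz\leq\int\log S_\infty\,dz . \]
The left side is concave in $p$, so the origin is a maximum point over the whole body. By (a), $S_\infty>0$. Since this holds for every blow-up limit, $\min_zS(z,t)\geq c\ell$ on $[0,T)$. Hence $S^*\equiv\infty$, and by Lemma \ref{smooth} every blow-up limit is a smooth limit everywhere. As $D_o\,dt$ is scale invariant, $D_o=0$ on the limit. By (b) its time slices are round spheres, and Lemma \ref{umb} applies.
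\end{proof}

\begin{proof}[Proof of Theorems \ref{sphere}, \ref{riem} and \ref{hyp}]
By Theorem \ref{convex}, the results of Section 3 hold in all three settings. The conclusions then follow from Theorems \ref{conv1} and \ref{conv2}.
\end{proof}

Our proofs do not cover all powers of $\sigma_k$. In view of Theorem \ref{sphere} and the uniqueness of self-similar solutions \cite{GLM}, we expect the following.

\begin{conjecture}
For $1\leq k\leq n-1$ and every $\alpha>1/k$, each closed strictly convex hypersurface of $\mathbb{S}^{n+1}$ converges to a round point under the flow by $\sigma_k^\alpha$.
\end{conjecture}

\end{document}
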